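# Quantum vacuum interaction between cosmic strings to all orders in their mass densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the vacuum interaction energy of a scalar field in the background of $N$ straight parallel cosmic strings without expanding in any of their mass densities. The result is a Fredholm determinant of the 'TGTG' type with an explicit kernel. It holds for arbitrary positions, any field mass, and all positive mass densities for which space is asymptotically conical. We deduce that two strings always attract. For a massless field and two deficit angles below $\pi$, one integral of elementary functions gives the energy to within $10.3\%$, and the energy has a pole, with a coefficient that we determine, as the total deficit approaches $2\pi$. We also correct the published formula for one strong and one weak string and obtain the leading three-body interaction.

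## 1 Introduction

Straight parallel cosmic strings form a static space-time which is flat away from the strings [1]. Classically they exert no force on each other. A quantum field is sensitive to the conical singularities, however, and its vacuum energy depends on their positions.

This Casimir effect was first studied by Bordag [2] and by Gal'tsov, Grats and Lavrent'ev [3]. For a massless scalar field and mass densities $\lambda_1,\lambda_2$ at distance $L$, the energy per unit length is $-4\lambda_1\lambda_2/(15\pi L^2)$ in lowest order. In the same order there are results for electromagnetic, spinor and non-minimally coupled fields [4–6], for other dimensions [7], and for strings of finite width [8]. Muñoz-Castañeda and Bordag [9], revising [2], kept one string exactly and the other to first order. They also concluded that the scattering, or 'TGTG', method [10] cannot be used, because the potentials of the strings multiply rather than add. To our knowledge the interaction energy has not been obtained for two arbitrary mass densities, nor beyond the pair approximation for more strings.

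In the present paper we remove both restrictions. The obstruction found in [9] depends on the coordinates. If the transverse space is represented as a plane with wedges cut out, as is customary in three-dimensional gravity [11], the strings become disjoint scatterers in a common flat background. Our main result is the exact formula (4.9).

Several ingredients come from earlier work. The waves of imaginary angular momentum are those used by Maghrebi et al. [12] for conducting wedges, and our single-string amplitude equals their even Neumann amplitude. Multiple scattering series of a similar kind are known for Aharonov–Bohm vortices [13]. The relation between stress tensor and determinant has been established for compact obstacles in flat space [14].

The closest non-perturbative work is that of Castro-Alvaredo, Doyon and Fioravanti [15]. From form factor axioms they obtained series for the two-point function of conical twist fields in two-dimensional free theories, and they noted that deficit angles require special care. At fixed frequency, the rapidity integrals in our Section 5.3 form a series of their type, and we do not claim that form as new. The new results are the determinant for any number of strings in any position, its derivation from the field equation in the whole asymptotically conical range, and the consequences for the energy.

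Section 2 sets up the scattering problem, Section 3 solves it, and Section 4 evaluates the energy. Sections 5 and 6 treat two and three strings. Units are such that $G=\hbar=c=1$. The letters $C$ and $\eta$ denote positive constants whose values may change.

### 1.1 The system of $N$ cosmic strings. Notation

The line element is [1]

$$
ds^2=-dt^2+dx_3^2+dl^2,\qquad dl^2=\prod_{j=1}^N|z-z_j|^{-8\lambda_j}\,|dz|^2 ,\tag{1.1}
$$

with distinct points $z_j\in\mathbb C$. We call the transverse surface $\Sigma$ and put

$$
\alpha_j=1-4\lambda_j,\qquad \delta_j=4\pi\lambda_j=\pi(1-\alpha_j),\qquad \alpha_\infty=1-4\sum_j\lambda_j .\tag{1.2}
$$

The $j$-th string is the tip of a cone with angle $2\pi\alpha_j$ and deficit $2\delta_j$. Our only assumptions on the background are

$$
\lambda_j>0,\qquad \alpha_\infty>0 .\tag{1.3}
$$

The second says that $\Sigma$ opens like a cone at infinity. For $\alpha_\infty=0$ it ends in a cylinder, and for $\alpha_\infty<0$ the point $z=\infty$ is at finite distance.

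We consider a real, minimally coupled scalar field of mass $m\ge0$. After Wick rotation and Fourier transformation along the strings, its equation is

$$
(-\Delta+\gamma^2)u=0,\qquad \gamma^2=k_3^2+k_4^2+m^2 .\tag{1.4}
$$

At distance $\rho$ from a tip, a solution is a Fourier series with radial functions $I_{|n|/\alpha_j}(\gamma\rho)$ and $K_{|n|/\alpha_j}(\gamma\rho)$. It is called *regular* if only the former occur. This is the usual Friedrichs condition. A solution which is $o(|\ln\rho|)$ is regular, and a regular solution has bounded gradient because $\alpha_j<1$.

Let $G_\gamma(x,y)$ be the Green function of (1.4) which is regular at the tips and decays at infinity. In any flat chart we write

$$
H=G_\gamma-G^{(0)}_\gamma,\qquad G^{(0)}_\gamma(x,y)=\frac1{2\pi}K_0(\gamma|x-y|).\tag{1.5}
$$

Near the diagonal $H$ is smooth and independent of the chart.

### 1.2 The interaction energy

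The vacuum energy per unit length is formally $\frac1{4\pi}\int_m^\infty d\gamma\,\gamma\,{\rm Tr}\ln(-\Delta+\gamma^2)$. The derivative of this trace with respect to $\gamma^2$ is ${\rm Tr}\,G_\gamma$.

Two local parts of ${\rm Tr}\,G_\gamma$ do not belong to the interaction. The first is the flat-space density, which renormalizes the cosmological constant and is removed in (1.5). The second is the contribution $c_j/\gamma^2$ of each isolated string, which renormalizes its tension. Here

$$
c_j=\frac1{12}\Big(\frac1{\alpha_j}-\alpha_j\Big)\tag{1.6}
$$

is the heat kernel coefficient of the cone [16], which we recover in (4.4). The interaction energy per unit length is therefore

$$
E=\frac1{4\pi}\int_m^\infty d\gamma\,\gamma\,F(\gamma),\qquad
\frac{\partial F}{\partial\gamma^2}=\int_\Sigma H(x,x)\,d^2x-\sum_j\frac{c_j}{\gamma^2},\qquad F(\infty)=0 .\tag{1.7}
$$

All integrals in (1.7) will be shown to converge, so no regularization is needed.

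## 2 The $TGTG$ setup for multiconical space-times

### 2.1 The plane with $N$ wedges removed

We first show that every surface satisfying (1.3) can be laid out in one plane.

Join each tip to a point $p$ by a shortest path, and send $p$ to infinity along a sequence for which the initial directions converge. The limits are $N$ length-minimizing half-lines. Such a line cannot pass through a tip, since one of the two angles it forms there would be less than $\pi$.

The half-lines are disjoint. If two of them were tangent at a common point, one would pass through the tip of the other. If they crossed transversally, so would two shortest paths to the same point $p$. Exchanging their final parts would then give a shortest path with a corner, which is impossible.

Cut $\Sigma$ along the half-lines and insert a Euclidean wedge of opening $2\delta_j$ into the $j$-th cut. The new surface is complete, simply connected, flat and free of singularities, so it is the Euclidean plane. Hence $\Sigma$ arises from the plane by removing $N$ disjoint wedges $W_j$ and gluing the two edges of each.

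Disjoint wedges cannot share an open set of directions, but they may have parallel edges. This can be avoided. Since $\sum_j2\delta_j<2\pi$, some open arc of directions belongs to no wedge. Number the wedges counterclockwise from this arc. Then turn $W_N,\dots,W_1$, in this order, counterclockwise about their apexes by $N\varepsilon,\dots,\varepsilon$. For small $\varepsilon$ they stay disjoint, and facing edges that were parallel now diverge. Turning a wedge only moves a thin sector from one side of its cut to the other, so $\Sigma$ is unchanged.

We may thus assume that the closed wedges are disjoint and that their closed arcs of directions are disjoint as well. We denote the complement of the wedges by $D$.

Let $s_j$ be the apex of $W_j$ and $e_j$ the unit vector along its axis. For a point $x$ put $\rho_j=|x-s_j|$. Let $\varphi_j$ and $\psi_j$, both in $(-\pi,\pi)$, be the angles of $x-s_j$ measured counterclockwise from $e_j$ and from $-e_j$ respectively. The wedge is $|\varphi_j|\le\delta_j$, and its exterior is $|\psi_j|<\pi\alpha_j$. The configuration is described by

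$$
d_{jl}=|s_j-s_l|,\qquad \omega_{jl}=\psi_j(s_l)\qquad(j\ne l).\tag{2.1}
$$

These angles satisfy

$$
|\omega_{jl}|<\pi-\delta_j,\qquad |\omega_{lj}-\omega_{jl}|<\pi-\delta_j-\delta_l .\tag{2.2}
$$

The first inequality says that $s_l\notin W_j$. For the second, follow a ray $\varphi_j=\varphi$ with $|\varphi|\le\delta_j$. It makes the angle $\varphi-\omega_{jl}\in(-\pi,\pi)$ with the vector $s_j-s_l$, and it never meets $W_l$. Along it $\psi_l$ therefore changes continuously from $\omega_{lj}$ to $\omega_{lj}+\varphi-\omega_{jl}$. This limit has modulus less than $\pi-\delta_l$, because the direction of the ray does not belong to $W_l$. Taking $\varphi=\pm\delta_j$ gives the inequality.

### 2.2 Translation formulas

For real $\mu$ we use the following solutions of (1.4), which are outgoing from and regular across the $j$-th wedge respectively:

$$
O_{j\mu}=K_{i\mu}(\gamma\rho_j)\,e^{\mu\psi_j},\qquad R_{j\mu}=K_{i\mu}(\gamma\rho_j)\,e^{\mu\varphi_j}.\tag{2.3}
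$$

Integrals over $\mu$, $\nu$ and $\theta$ run over the real line. A shift of the contour in the standard representation of $K_{i\mu}$ gives

$$
K_{i\mu}(z)\,e^{\mu\chi}=\frac12\int d\theta\;e^{i\mu\theta-z\cosh(\theta+i\chi)},\qquad|\chi|<\frac\pi2 .\tag{2.4}
$$

Hence, for every small $\varepsilon>0$,

$$
|K_{i\mu}(z)|\le e^{-(\pi/2-\varepsilon)|\mu|}\,K_0(z\sin\varepsilon).\tag{2.5}
$$

Differentiating (2.4) shows that all derivatives in $\mu$ and $z$ decay in the same way for large $|\mu|$, and exponentially for large $z$.

Let $re^{iX}=d+\rho e^{i\chi}$ with $d,\rho>0$. Then $r\cosh(\theta+iX)=d\cosh\theta+\rho\cosh(\theta+i\chi)$, and the convolution theorem applied to (2.4) yields

$$
K_{i\mu}(\gamma r)\,e^{\mu X}=\frac1\pi\int d\nu\;K_{i(\nu-\mu)}(\gamma d)\,K_{i\nu}(\gamma\rho)\,e^{\nu\chi}.\tag{2.6}
$$

This is obtained for $|\chi|<\pi/2$. By (2.5) both sides are analytic in $\chi$ for $|\chi|<\pi$, so it holds there too.

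Put $\chi=\varphi_j-\omega_{jl}$ and $X=\psi_l-\omega_{lj}$. In $W_j$, and slightly beyond its edges, we obtain

$$
O_{l\mu}=\int d\nu\;R_{j\nu}\,U_{jl}(\nu,\mu),\qquad
U_{jl}(\nu,\mu)=\frac1\pi\,e^{-\nu\omega_{jl}}\,K_{i(\nu-\mu)}(\gamma d_{jl})\,e^{\mu\omega_{lj}}.\tag{2.7}
$$

We set $U_{jj}=0$ and note that $U_{jl}(\nu,\mu)=U_{lj}(-\mu,-\nu)$. The case $\mu=0$ of (2.6) gives, for $y\notin W_j$,

$$
G^{(0)}_\gamma(x,y)=\frac1{2\pi^2}\int d\nu\;R_{j\nu}(x)\,O_{j,-\nu}(y).\tag{2.8}
$$

The coefficients of an absolutely convergent expansion in the $R_{j\nu}$, or in the $O_{j\nu}$, are unique. Indeed, at fixed $\rho_j$ such an expansion is a two-sided Laplace transform in the angle.

### 2.3 The $T$-operator of a single string

The edges of $W_j$ lie at $(\psi_j,\varphi_j)=(\pi\alpha_j,-\delta_j)$ and $(-\pi\alpha_j,\delta_j)$. The combination $R_{j\mu}+T_jO_{j\mu}$ takes equal values on them if

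$$
e^{-\mu\delta_j}+T_j\,e^{\mu\pi\alpha_j}=e^{\mu\delta_j}+T_j\,e^{-\mu\pi\alpha_j}.
$$

The angular derivative only multiplies both sides by $\mu$, so the normal derivatives then match as well. The $T$-operator is therefore multiplication by the even positive function

$$
T_j(\mu)=\frac{\sinh(\delta_j\mu)}{\sinh(\pi\alpha_j\mu)} .\tag{2.9}
$$

For large $|\mu|$ it behaves like $e^{(2\delta_j-\pi)|\mu|}$. In particular it is unbounded if the deficit exceeds $\pi$.

### 2.4 The multiple scattering operator is of trace class

On $L^2(\mathbb R)\otimes\mathbb C^N$ define $\mathcal A=\sqrt T\,U\sqrt T$. Its diagonal blocks vanish, and for $j\neq l$

$$
\mathcal A_{jl}(\nu,\mu)=\frac1\pi\sqrt{T_j(\nu)}\;e^{-\nu\omega_{jl}}\,K_{i(\nu-\mu)}(\gamma d_{jl})\,e^{\mu\omega_{lj}}\sqrt{T_l(\mu)} .\tag{2.10}
$$

Up to the arbitrarily small loss $\varepsilon$ in (2.5), the growth of this kernel is governed by the exponent

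$$
\Big(\delta_j-\frac\pi2\Big)|\nu|+\Big(\delta_l-\frac\pi2\Big)|\mu|-\frac\pi2|\nu-\mu|-\nu\omega_{jl}+\mu\omega_{lj}.
$$

The exponent is linear in each of the six sectors bounded by the lines $\mu=0$, $\nu=0$ and $\nu=\mu$. Away from the origin it is strictly negative on the first two lines by the first inequality in (2.2), and on the third by the second. It is therefore negative in every direction, and

$$
|\mathcal A_{jl}(\nu,\mu)|\le C\,e^{-\eta(|\nu|+|\mu|)}\,K_0(\eta\gamma d_{jl}).\tag{2.11}
$$

All derivatives of the kernel decay exponentially too, so it is a Schwartz function. Such a kernel defines a trace class operator, with trace norm bounded by finitely many Schwartz seminorms. Thus $\det(1-\mathcal A)$ exists, is real, depends smoothly on $\gamma$ and the $s_j$, and tends to $1$ exponentially as $\gamma\to\infty$.

## 3 The Green function for $N$ cosmic strings

Consider superpositions

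$$
u=\sum_ju_j,\qquad u_j=\int d\mu\,\sqrt{T_j(\mu)}\;g_j(\mu)\,O_{j\mu},\tag{3.1}
$$

with exponentially decaying $g_j$. From (2.5) we have

$$
\sqrt{T_j(\mu)}\,|O_{j\mu}|\le C\,e^{-(\pi\alpha_j-|\psi_j|-\varepsilon)|\mu|}\,K_0(\gamma\rho_j\sin\varepsilon).\tag{3.2}
$$

So $u_j$ solves (1.4) outside $W_j$ and slightly beyond its edges, and it decays exponentially at infinity. For each $\mu\ne0$ the function $K_{i\mu}$ stays bounded at the origin. Dominated convergence then gives $u_j=o(|\ln\rho_j|)$ at the apex, uniformly in the angle.

Fix a source point $y\in D$. By (2.7) and (2.8), the field $G^{(0)}_\gamma(\cdot,y)+\sum_{l\ne j}u_l$ has an absolutely convergent expansion in the $R_{j\nu}$ near the edges of $W_j$. By Section 2.3, the total field $G^{(0)}_\gamma+u$ matches across these edges if the coefficients of $u_j$ are $T_j$ times the coefficients of that expansion. These $N$ conditions read

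$$
(1-\mathcal A)\,g=f,\qquad f_j(\nu)=\frac1{2\pi^2}\sqrt{T_j(\nu)}\;O_{j,-\nu}(y).\tag{3.3}
$$

We now show that $1-\mathcal A$ is invertible for every $\gamma>0$. Suppose $g=\mathcal Ag$ with $g\in L^2$. Then $g$ decays exponentially by (2.11), and (3.1) is a decaying solution of (1.4) on $\Sigma$, regular at all tips. Green's identity gives $\int_\Sigma(|\nabla u|^2+\gamma^2|u|^2)=0$, so $u=0$.

It follows that $u_j=-\sum_{l\ne j}u_l$ in $D$. The right-hand side is a smooth solution in a neighbourhood of $W_j$, including its apex. Hence $u_j$ extends to a decaying solution in the entire plane and must vanish. By uniqueness of the coefficients, $g_j=0$. Since $\mathcal A$ is compact, $1-\mathcal A$ is invertible.

The determinant is thus continuous, never zero, and equal to $1$ at infinity. Therefore

$$
\det(1-\mathcal A)>0\qquad\text{for all }\gamma>0 .\tag{3.4}
$$

The operator $(1-\mathcal A)^{-1}-1=\mathcal A+\mathcal A(1-\mathcal A)^{-1}\mathcal A$ has a kernel decaying exponentially in both variables, and $f$ decays exponentially by (3.2). So the solution of (3.3) is of the kind allowed in (3.1). The field $G^{(0)}_\gamma+u$ then has all the defining properties of $G_\gamma$. For $x,y\in D$ we arrive at

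$$
H(x,y)=\frac1{2\pi^2}\sum_{l,l'}\int d\mu\,d\nu\;O_{l\mu}(x)\,S_{ll'}(\mu,\nu)\,O_{l',-\nu}(y),\qquad
S=\sqrt T\,(1-\mathcal A)^{-1}\sqrt T .\tag{3.5}
$$

For the $j$-th string alone this is the known Kontorovich–Lebedev representation

$$
h_j(x,y)=\frac1{2\pi^2}\int d\mu\;T_j(\mu)\,O_{j\mu}(x)\,O_{j,-\mu}(y).\tag{3.6}
$$

## 4 The full calculation of the vacuum interaction energy

### 4.1 Reduction to momentum fluxes

For two solutions $u,w$ of (1.4) put

$$
\tau_{pq}[u,w]=\tfrac12\big(\partial_pu\,\partial_qw+\partial_qu\,\partial_pw\big)-\tfrac12\delta_{pq}\big(\nabla u\cdot\nabla w+\gamma^2uw\big).\tag{4.1}
$$

Let $\tau_{pq}(x)$ be the result of applying this expression to the two arguments of $H$ and setting $y=x$. It is the transverse part of the renormalized stress tensor at fixed $\gamma$, and it is smooth on $\Sigma$ away from the tips. It is conserved and has trace $-\gamma^2H(x,x)$. For any constant vector $s$, therefore,

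$$
\partial_p\big(\tau_{pq}\,(x-s)_q\big)=-\gamma^2H(x,x).\tag{4.2}
$$

Enlarge each wedge to a wedge $W_j'$ by moving its apex slightly backwards and widening it slightly, keeping the $W_j'$ disjoint. Let $\Gamma_j$ be the boundary of $W_j'$ and $n$ its outward normal.

By (3.2), the integrals in (3.5) and their derivatives converge absolutely and uniformly on the $\Gamma_j$ and outside the $W_j'$. They decay exponentially at infinity there. The same decay holds for $H-h_j$ in $W_j'\setminus W_j$, up to the edges. It also holds for the coincidence limits formed from $h_j$, since by rotational symmetry they can be evaluated at $\psi_j=0$. There are thus no boundary terms at infinity.

Integrate (4.2) with $s=0$ outside the $W_j'$, and with $s=s_j$ in $W'_j\setminus W_j$. The vector field $x-s_j$ is invariant under the rotation which glues the edges of $W_j$, so the contributions of the two edges cancel. Adding all regions gives

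$$
\gamma^2\int_\Sigma H(x,x)\,d^2x=\sum_js_j\cdot P_j+\sum_j\lim_{\rho\to0}\oint_{\rho_j=\rho}\rho\,\tau_{\rho\rho}\,dl,
\qquad (P_j)_q=\int_{\Gamma_j}n_p\tau_{pq}\,dl .\tag{4.3}
$$

Near the $j$-th tip, $H-h_j$ is the difference of two Green functions and hence a regular solution in each argument. Its contribution to $\tau_{pq}$ is bounded and drops out of the limit in (4.3). The limit is therefore the same as on the single cone.

On that cone, (4.2) shows that the limit equals $\gamma^2\int h_j(x,x)\,d^2x$. Using $\int_0^\infty zK_{i\mu}(z)^2dz=\pi\mu/(2\sinh\pi\mu)$ from [17], we find

$$
\gamma^2\int h_j(x,x)\,d^2x=\frac{\alpha_j}2\int d\mu\;\mu\,\big(\coth\pi\alpha_j\mu-\coth\pi\mu\big)=c_j .\tag{4.4}
$$

Comparison with (1.7) gives

$$
\gamma^2\frac{\partial F}{\partial\gamma^2}=\sum_js_j\cdot P_j .\tag{4.5}
$$

### 4.2 Evaluation of the fluxes

For decaying solutions define the Wronskian

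$$
[u,w]_j=\int_{\Gamma_j}(u\,\partial_nw-w\,\partial_nu)\,dl .
$$

It does not change under small deformations of the contour. From (1.4) and (4.1) one checks that

$$
2\tau_{pq}[u,w]=\big(\partial_pu\,\partial_qw-u\,\partial_p\partial_qw\big)+\partial_q(u\,\partial_pw)-\delta_{pq}\,\partial_r(u\,\partial_rw).
$$

After contraction with $n_p$, the last two terms form a derivative along $\Gamma_j$. Hence

$$
\int_{\Gamma_j}n_p\,\tau_{pq}[u,w]\,dl=-\tfrac12\,[u,\partial_qw]_j .\tag{4.6}
$$

For $l\ne j$ and $x\in W_j$, Green's formula reads $O_{l\mu}(x)=[G_\gamma^{(0)}(x,\cdot),O_{l\mu}]_j$. We insert (2.8) and compare with (2.7). Uniqueness of the coefficients gives

$$
[O_{j,-\nu},O_{l\mu}]_j=2\pi^2\,U_{jl}(\nu,\mu),\qquad [O_{l,-\nu},O_{j\mu}]_j=-2\pi^2\,U_{lj}(\nu,\mu).
$$

The second relation follows from the first by the antisymmetry of the bracket and the symmetry of $U$.

At fixed wedge directions, $O_{l\mu}$ depends only on $x-s_l$, and $U_{jl}$ only on $s_j-s_l$. Differentiating the two relations with respect to the apex of their second entry gives

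$$
[O_{l',-\nu},\partial_qO_{l\mu}]_j=2\pi^2\,\frac{\partial U_{l'l}(\nu,\mu)}{\partial(s_j)_q}\tag{4.7}
$$

whenever exactly one of $l,l'$ equals $j$.

In the remaining cases both sides of (4.7) vanish. If neither index is $j$, both waves are smooth inside $W_j'$, and the bracket is zero by Green's identity. If both are $j$, the same argument applies outside $W_j'$.

Combining (3.5), (4.6) and (4.7), we obtain

$$
P_j=-\frac12\,{\rm Tr}\Big[(1-\mathcal A)^{-1}\frac{\partial\mathcal A}{\partial s_j}\Big]=\frac12\,\frac{\partial}{\partial s_j}\ln\det(1-\mathcal A).
$$

The kernel (2.10) depends on $\gamma$ and the positions only through the products $\gamma s_j$. Acting on it, $\frac12\sum_js_j\cdot\partial/\partial s_j$ therefore equals $\gamma^2\,\partial/\partial\gamma^2$. By (4.5), $F$ and $\ln\det(1-\mathcal A)$ have the same derivative. Both vanish at infinity, so they are equal.

### 4.3 Low frequencies and the final formula

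For $m=0$ we must still control $\gamma\to0$. Stretching each $W_j'\setminus W_j$ over $W_j'$ shows that $\Sigma$ is bi-Lipschitz equivalent to the plane. The heat kernel of such a metric is bounded by $Ct^{-1}\exp(-{\rm dist}^2/Ct)$ [18]. Hence $0<G_\gamma(x,y)\le CK_0(\eta\gamma\,{\rm dist}(x,y))$.

Let $\varrho(x)$ be the distance from $x$ to the nearest tip. The ball of radius $\eta\varrho(x)$ about $x$ is a Euclidean disc. This is clear near the tips, holds far away because the wedges diverge linearly, and follows in between by compactness.

The maximum principle for $H(\cdot,x)$ in this disc gives $|H(x,x)|\le CK_0(\eta\gamma\varrho(x))$. Thus $\gamma^2\int_\Sigma|H(x,x)|\,d^2x$ is bounded uniformly in $\gamma$, and

$$
|F(\gamma)|\le C\,(1+|\ln\gamma|).\tag{4.8}
$$

The interaction energy is therefore finite for every configuration satisfying (1.3) and every $m\ge0$, and it equals

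$$
\boxed{\;E=\frac1{4\pi}\int_m^\infty d\gamma\;\gamma\,\ln\det\big(1-\mathcal A(\gamma)\big)\;}\tag{4.9}
$$

with $\mathcal A$ given by (2.9) and (2.10). Since (1.7) refers only to $\Sigma$, the determinant does not depend on the choice of cuts.

## 5 Two cosmic strings attract for all mass densities

### 5.1 The sign of the force

Take $z_1=0$ and $z_2=b>0$, and cut along the real axis outside $[0,b]$. By reflection symmetry the cuts are geodesics and the two wedges point directly away from each other. So $\omega_{12}=\omega_{21}=0$, and $d_{12}$ is the proper distance

$$
L=\int_0^bx^{\alpha_1-1}(b-x)^{\alpha_2-1}dx=\frac{\Gamma(\alpha_1)\Gamma(\alpha_2)}{\Gamma(\alpha_1+\alpha_2)}\;b^{\alpha_\infty}.\tag{5.1}
$$

The block $\mathcal A_{21}$ is now the adjoint of $\mathcal A_{12}$. With $z=\gamma L$, formula (4.9) takes the familiar $TGTG$ form

$$
E=\frac1{4\pi L^2}\int_{mL}^\infty dz\;z\,\ln\det\big(1-M(z)\big),\qquad M=\mathcal A_{12}\mathcal A_{12}^\dagger\ge0 .\tag{5.2}
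$$

As in the argument of Kenneth and Klich for mirror-symmetric bodies [19], positivity of $M$ fixes the sign. Here the two strings need not be equal. The largest eigenvalue of $M$ is continuous in $z$, tends to zero at infinity, and never equals $1$ by (3.4). Hence $\|M\|<1$, and the integrand in (5.2) is strictly negative. It follows that

$$
E<0,\qquad\frac{\partial E}{\partial L}>0\qquad\text{for all }m\ge0,\quad\lambda_1+\lambda_2<\tfrac14 .\tag{5.3}
$$

Moreover, $T_j(\mu)$ increases with $\lambda_j$ for each $\mu$. Lowering $\lambda_j$ thus multiplies $\mathcal A_{12}$ by a contraction and cannot raise any singular value. So at fixed $L$ the binding energy $|E|$ grows with each mass density.

From now on we take $m=0$. Expanding the logarithm gives a convergent series of positive terms,

$$
E=-\frac{\mathcal E}{L^2},\qquad\mathcal E=\sum_{n\ge1}\mathcal E_n,\qquad\mathcal E_n=\frac1{4\pi n}\int_0^\infty dz\;z\,{\rm Tr}\,M^n .\tag{5.4}
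$$

The Bessel integral used in (4.4) gives the first term as

$$
\mathcal E_1=\frac1{8\pi^2}\int d\nu\,d\mu\;T_1(\nu)\,T_2(\mu)\,\frac{\nu-\mu}{\sinh\pi(\nu-\mu)} .\tag{5.5}
$$

### 5.2 The energy when one string is weak

Let $\lambda_2\to0$ at fixed $\lambda_1$. Then ${\rm Tr}\,M\le C\lambda_2K_0(\eta z)^2$, so for $z>\lambda_2^2$ the terms with $n\ge2$ contribute $O(\lambda_2^2)$. The region $z<\lambda_2^2$ is negligible by (4.8) and the monotonicity in $\lambda_2$.

In (5.5) we may thus replace $T_2$ by its leading term $\delta_2\mu/\sinh\pi\mu$. We use the convolution

$$
\int d\mu\,\frac{\mu}{\sinh\pi\mu}\,\frac{\nu-\mu}{\sinh\pi(\nu-\mu)}=\frac{\nu(1+\nu^2)}{3\sinh\pi\nu},
$$

which follows from the Fourier transforms of $\cosh^{-2}$ and $\cosh^{-4}$. This gives

$$
\mathcal E=\frac{\delta_2}{24\pi^2}\int d\nu\;\frac{\nu(1+\nu^2)}{\sinh\pi\nu}\,T_1(\nu)+O(\lambda_2^2).\tag{5.6}
$$

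Since $T_1(\nu)/\sinh\pi\nu=\coth\pi\alpha_1\nu-\coth\pi\nu$, the integral is elementary:

$$
E=-\lambda_2\,\frac{(1-\alpha_1^2)(1+11\alpha_1^2)}{360\pi\,\alpha_1^4\,L^2}+O(\lambda_2^2),\qquad L=\frac{b^{\alpha_1}}{\alpha_1}+O(\lambda_2).\tag{5.7}
$$

For small $\lambda_1$ this is $-4\lambda_1\lambda_2/(15\pi L^2)$, in agreement with [3, 8, 9].

The final formula in Section 5.2 of [9] (arXiv version) has the same numerator. Its denominator is $720\pi\alpha_1^4b^{2\alpha_1}$, whereas ours is $360\pi\alpha_1^2b^{2\alpha_1}$. As printed, that formula tends to one half of the accepted weak-field value.

An independent check of (5.7) is available at $\alpha_1=\frac12$. There the method of images gives the azimuthal vacuum pressure $p=-3/(32\pi^2\rho^4)$ around the first string. Removing the thin wedge behind the second string changes the energy by

$$
\int_L^\infty p\;2\delta_2\,(\rho-L)\,d\rho=-\frac{\lambda_2}{8\pi L^2},
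$$

which is the value given by (5.7).

### 5.3 The energy when both strings are strong

Assume now $\lambda_1,\lambda_2<\frac18$, that is $\delta_j<\pi\alpha_j$. This includes every pair of equal strings allowed by (1.3). The Fourier transform of $T_j$ is then the positive function [17]

$$
t_j(\theta)=\int\frac{d\mu}{2\pi}\,e^{i\mu\theta}\,T_j(\mu)=\frac1{2\pi\alpha_j}\,\frac{\sin(\delta_j/\alpha_j)}{\cosh(\theta/\alpha_j)+\cos(\delta_j/\alpha_j)} .\tag{5.8}
$$

By (2.4), the same transformation turns $U_{12}$ into multiplication by $e^{-z\cosh\theta}$. So ${\rm Tr}\,M^n$ is an integral over $2n$ rapidities $\theta_a$. Integrating over $z$ and over their common shift gives

$$
\mathcal E_n=\frac1{2\pi n}\int\frac{d\sigma_n}{\sum_{a,a'}\cosh(\theta_a-\theta_{a'})},\qquad
d\sigma_n=\prod_{a=1}^nt_1(\theta_{2a-1}-\theta_{2a})\,t_2(\theta_{2a}-\theta_{2a+1})\;d\theta_2\cdots d\theta_{2n},\tag{5.9}
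$$

where $\theta_1=\theta_{2n+1}=0$ and the sum runs over $1\le a,a'\le 2n$. In particular,

$$
\mathcal E_1=\frac1{8\pi}\int d\theta\;\frac{t_1(\theta)\,t_2(\theta)}{\cosh^2(\theta/2)} .\tag{5.10}
$$

The positive measure $\sigma_n$ has total mass $Z_n=\int\frac{d\mu}{2\pi}(T_1T_2)^n$. To estimate it, write for $\mu>0$

$$
T_j(\mu)=e^{-(\pi-2\delta_j)\mu}\,q_j(\mu),\qquad q_j(\mu)=\frac{1-e^{-2\delta_j\mu}}{1-e^{-2\pi\alpha_j\mu}} .
$$

Because $x/(e^x-1)$ is decreasing, $q_j$ increases from $\delta_j/(\pi\alpha_j)$ to $1$. Hence $T_j(\mu)^n\le T_j(n\mu)$ and $T_1T_2<e^{-2\pi\alpha_\infty|\mu|}$. The denominator in (5.9) is at least $4n^2$, so

$$
\mathcal E_n\le\frac{Z_n}{8\pi n^3}\le\frac{Z_1}{8\pi n^4}<\frac1{16\pi^3\alpha_\infty n^4}.\tag{5.11}
$$

For a lower bound on $\mathcal E_1$, note that for $\theta>0$

$$
-\frac{t_j'}{t_j}\ge\frac1{\alpha_j}\tanh\frac{\theta}{2\alpha_j}\ge\tanh\frac\theta2 .
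$$

Thus $t_1t_2\cosh^4(\theta/2)$ and $\cosh^{-2}(\theta/2)$ both decrease with $|\theta|$. Chebyshev's integral inequality with the weight $\cosh^{-4}(\theta/2)$ gives

$$
8\pi\mathcal E_1\ge Z_1\,\frac{\int d\theta\,\cosh^{-6}(\theta/2)}{\int d\theta\,\cosh^{-4}(\theta/2)}=\frac45\,Z_1 .
$$

With (5.11) this implies $\mathcal E_n\le\frac54\,n^{-4}\,\mathcal E_1$. Summing over $n$, we obtain

$$
\mathcal E_1<\mathcal E\le\Big[1+\frac54\Big(\frac{\pi^4}{90}-1\Big)\Big]\mathcal E_1<1.103\;\mathcal E_1 ,\tag{5.12}
$$

uniformly in both mass densities.

For example, at $\lambda_1=\lambda_2=\frac1{12}$ we have $t_j=3/(4\pi\cosh\frac{3\theta}2)$. The substitution $v=\tanh(\theta/2)$ gives

$$
\mathcal E_1=\frac{9}{64\pi^3}\int_{-1}^1\frac{(1-v^2)^3}{(1+3v^2)^2}\,dv=\frac1{48\pi^3}\Big(9-\frac{8\pi}{3\sqrt3}\Big).
$$

So $\mathcal E$ lies between $2.79\times10^{-3}$ and $3.09\times10^{-3}$. The lowest order gives $0.59\times10^{-3}$, and (5.7) gives $1.22\times10^{-3}$.

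Finally let $\alpha_\infty\to0$, so that both $\lambda_j\to\frac18$. Then $q_j\to1$ uniformly, and $\alpha_\infty Z_n\to1/(2\pi^2n)$. By (5.8), $t_j\to0$ uniformly for $|\theta|>\varepsilon$, while $\int t_j\,d\theta=T_j(0)<1$. The part of $\sigma_n$ in which two neighbouring rapidities differ by more than $\varepsilon$ therefore has mass tending to zero.

On the remaining part, the denominator in (5.9) lies between $4n^2$ and $4n^2\cosh(n\varepsilon)$. Since $\varepsilon$ is arbitrary, $\alpha_\infty\mathcal E_n\to1/(16\pi^3n^4)$. The bound (5.11) allows us to sum over $n$, with the result

$$
\mathcal E<\frac{\pi}{1440\,\alpha_\infty},\qquad
E\sim-\frac{\pi}{1440\,(1-4\lambda_1-4\lambda_2)\,L^2}\quad\text{as }\lambda_1,\lambda_2\uparrow\tfrac18 .\tag{5.13}
$$

This pole is absent at any finite order of perturbation theory. It has a simple interpretation. Near the limit, $\Sigma$ is a slowly widening tube with circumference $\ell=2L+2\pi\alpha_\infty y$ at distance $y$ from the strings. A periodic field has Casimir energy $-\pi^2/(90\ell^3)$ per unit area, and its integral over $y>0$ reproduces (5.13).

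## 6 The three-body interaction

Grats and Spirin [8] observed that the interaction is pairwise only in lowest order. Formula (4.9) gives the first correction.

Place three strings counterclockwise at the vertices of a fixed non-degenerate triangle, with angles $\vartheta_j$ and opposite sides of proper length $\ell_j$. Let the wedges point outwards along the bisectors, and let all $\lambda_j\le\lambda$ be small. The Hilbert–Schmidt norm of $\mathcal A$ is at most $C\lambda K_0(\eta\gamma)$. For $\gamma>\lambda^3$ we may therefore expand

$$
\ln\det(1-\mathcal A)=-\sum_{j<l}{\rm Tr}\,\mathcal A_{jl}\mathcal A_{lj}-2\,{\rm Tr}\,\mathcal A_{12}\mathcal A_{23}\mathcal A_{31}+O\big(\lambda^4K_0(\eta\gamma)^4\big).\tag{6.1}
$$

The two orientations of the triangle contribute equally, by the symmetry of $U$. The region $\gamma<\lambda^3$ contributes $o(\lambda^4)$ to the energy, because the constant in (4.8) stays bounded as $\lambda\to0$.

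In the quadratic terms the angles $\omega_{jl}$ cancel. These terms give the three pair energies (5.4), up to $O(\lambda^4)$.

In the cubic term the angles combine into a factor $e^{\mu\vartheta_j}$ at each vertex, since for instance $\omega_{13}-\omega_{12}=\vartheta_1$. This factor shifts the argument of $t_j$ by $i\vartheta_j$. To leading order $t_j=\lambda_j/\cosh^2(\theta/2)$. After the integration over $\gamma$, the energy is the sum of the pair energies plus $E^{(3)}+O(\lambda^4)$, where

$$
E^{(3)}=-\frac{\lambda_1\lambda_2\lambda_3}{2\pi}\int\frac{d\theta_1\,d\theta_2\,d\theta_3}{\big(\sum_j\ell_j\cosh\theta_j\big)^2}\;\prod_{j=1}^3\frac1{\cosh^2\frac12(\theta_{j+1}-\theta_{j+2}+i\vartheta_j)}\tag{6.2}
$$

and the indices are cyclic.

As a check, let strings 1 and 2 merge. Then $\ell_3\to0$ and $\ell_1,\ell_2\to\ell$, and we let $\vartheta_1,\vartheta_2$ tend to positive limits with sum $\pi$. The $\theta_3$-integral becomes a convolution. So $-\ell^2E^{(3)}$ reduces to (5.6), with string 3 as the weak string and $T_1$ replaced by $2\delta_1\delta_2\nu^2\cosh\pi\nu/\sinh^2\pi\nu$. An integration by parts gives

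$$
\int d\nu\,(\nu^3+\nu^5)\frac{\cosh\pi\nu}{\sinh^3\pi\nu}=\frac1{2\pi}\int d\nu\,\frac{3\nu^2+5\nu^4}{\sinh^2\pi\nu}=\frac2{3\pi^2},
$$

and hence

$$
E^{(3)}\to-\frac{32}{9\pi}\,\frac{\lambda_1\lambda_2\lambda_3}{\ell^2}.\tag{6.3}
$$

On the other hand, (5.7) for a single string of mass density $\Lambda=\lambda_1+\lambda_2$ gives $-\lambda_3(96\Lambda+640\Lambda^2+\dots)/(360\pi\ell^2)$. Its $\lambda_1\lambda_2\lambda_3$ term is exactly (6.3). In particular, the three-body term does not vanish identically.

## 7 Conclusions

The scattering method applies to cosmic strings once they are represented as disjoint wedges in a plane. Such a representation exists whenever the mass densities are positive and space is asymptotically conical. The inequalities (2.2), which express that the wedges are disjoint and diverge, make the multiple scattering operator trace class. The resulting formula (4.9) is exact in all mass densities and finite without regularization.

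For two strings it shows that the force is attractive throughout this range. In the massless case it contains the earlier perturbative results and corrects the prefactor of the formula in [9]. For deficits below $\pi$ it also gives the uniform estimate (5.12) and the pole (5.13). For three strings it yields the leading non-additive term (6.2).

We have treated infinitely thin strings and a minimally coupled scalar field. We have not determined the sign of (4.9) for general configurations of three or more strong strings.
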